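\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\begin{document}
\begin{titlepage}
\begin{center}
{\large\bf Generalized AKNS System, Free Field Boundary Conditions\\ and the Rigidity of Soliton Bound States}

\vspace{.3in}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{.4in}

\begin{abstract}
We determine the bound states of the real AKNS$_r$ system, for every $r$, under free field, constant, vanishing and mixed boundary conditions. A bound state is here any smooth solution with bounded amplitudes which approaches its background exponentially outside a uniformly moving window of width $o(|t|)$. We assume no soliton ansatz, smallness, stationarity or periodicity. We prove that every such solution is a travelling wave made of at most $r$ solitons, and we give its tau functions. Thus there are no localized breathers and no logarithmically separating clusters. The number $r$ is attained on every non-degenerate dark background, whereas a constant background carries at most one soliton. For the $r$-CNLS reduction with $p$ focusing and $q$ defocusing components we show, in addition, that the largest number of dark solitons with a common velocity in the known $N$-dark-soliton family is exactly $\min(2q,2p+1)$.
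\end{abstract}
\end{titlepage}

\section{Introduction}

Multi-component integrable models allow several dark solitons to move together, which the scalar defocusing non-linear Schr\"odinger equation does not. Ohta, Wang and Yang \cite{ohta} found a stationary pair of dark-dark solitons in the two-component coupled equation (2-CNLS) with mixed nonlinearity, and showed that their formulas contain no bound triple. Assun\c c\~ao, Blas and da Silva \cite{abs} studied the unreduced AKNS$_2$ system by dressing transformations (DT). They also concluded that two dark-dark solitons can be bound and that three or more cannot. Dark solitons with more components are constructed in \cite{dmkm,kalla,tsuchida,ling,feng}. In particular, Ling, Zhao and Guo \cite{ling} wrote the equal velocity condition for the $r$-CNLS model, excluded bound states in the defocusing case, and gave a bound pair for $r=3$.

These non-existence statements compare velocities inside an explicit family of solutions. They leave open whether the equations have other bound states, such as breathers, multiple-pole clusters, or solutions with continuous spectrum. A classification without an ansatz is known for the stationary focusing system with vanishing boundary conditions \cite{guo}, which is a system of ordinary differential equations.

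In this paper we answer the question for the time dependent AKNS$_r$ system with real fields. We assume that the solution exists for all times and stays localized, and we prove that it is a travelling wave with at most $r$ solitons. This is a Liouville theorem in the sense of Martel and Merle \cite{martel}, with no closeness to a soliton required. Travelling waves built from reflectionless potentials go back to \cite{nogami,dmkm}. Our contribution is the proof that nothing else occurs.

The argument has two parts. First, the modes of the linear problem generically grow at different rates in time, so a solution localized for both signs of $t$ cannot couple them. We deduce that the solution is a finite dressing of the vacuum. Second, a dressed solution might still involve complex or repeated exponents, which the total positivity criterion of \cite{kodama} does not cover. We exclude them by a chain of Darboux transformations along positive solutions of the heat equation. We borrow the conjugation lemma of M\'etivier and Zumbrun \cite{mz}, Perron's triangularization, the large parameter analysis of Beals and Coifman \cite{bc}, and an extreme ray argument of Kor\'anyi and Taylor and of Pinchover \cite{kt}.

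Section \ref{model} defines the model and its bound states, and states the classification. In section \ref{dress} we construct the dressing operator of an arbitrary bound state, and in section \ref{pos} we prove that its tau function is stationary. Section \ref{comp} recovers the dark and bright components. In section \ref{count} we count the solitons for the various boundary conditions and for the $r$-CNLS model. Section \ref{disc} discusses the hypotheses. Three facts on linear differential equations are proved in the appendices.

\section{The model}
\label{model}

We write the AKNS$_r$ system for real fields $\Psi_j^\pm(x,t)$ as
\begin{equation}
\pa_t\Psi_j^\pm=\pm(\pa_x^2-U)\Psi_j^\pm,\qquad
U=2\Big(\sum_{k=1}^r\Psi_k^+\Psi_k^--c\Big),\qquad j=1,\dots,r.
\label{akns}
\end{equation}
The constants $\Omega_j$ of \cite{abs} are absorbed by multiplying $\Psi_j^\pm$ by exponentials in $t$.

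\subsection{Boundary conditions and bound states}

Introduce the amplitudes $u_j^\pm$ and their limits by
\begin{equation}
\Psi_j^\pm=u_j^\pm\,e^{\pm(a_jx+b_jt)},\qquad
u_j^\pm\to
\begin{cases}\rho_j^\pm,&x\to+\infty,\\ \gamma_j^{\pm1}\rho_j^\pm,&x\to-\infty.\end{cases}
\label{bc}
\end{equation}
All the constants are real, and the factors $\gamma_j\ne0$ are not prescribed. Put $c_j=\rho_j^+\rho_j^-$ and $c=\sum_jc_j$. For some $0\le d\le r$ the components are of two kinds:

1) {\sl dark} components, $j\le d$, with $c_j\neq0$, $b_j=a_j^2$ and pairwise distinct $a_j$;

2) {\sl bright} components, $j>d$, with $\rho_j^\pm=0$ and arbitrary $a_j,b_j$.

The free field, vanishing and mixed conditions correspond to $d=r$, $d=0$ and $0<d<r$. Equal slopes are handled by the symmetry $\Psi^+\to M\Psi^+$, $\Psi^-\to (M^{T})^{-1}\Psi^-$, with $M$ a constant invertible matrix. It turns a group of components with common $a$, $b=a^2$ and $\gamma$, and with $\sum\rho_j^+\rho_j^-\ne0$, into one dark component and several bright ones. This includes the constant background of \cite{abs}.

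\medskip\noindent{\bf Definition.} A {\sl bound state of velocity $v$} is a smooth real solution of (\ref{akns}) on $\IR^2$ with bounded amplitudes, such that for $|x-vt|\ge\ell(t)$ each amplitude differs from its limit on that side by at most
\begin{equation}
C\,e^{-\epsilon(|x-vt|-\ell(t))}.
\label{loc}
\end{equation}
Here $C,\epsilon>0$ are constants, and $\ell\ge0$ is continuous with $\ell(t)=o(|t|)$ as $t\to\pm\infty$.

\subsection{Tau functions and the classification}

For $0<\kappa_1<\dots<\kappa_N$ and real $y_1,\dots,y_N$ define
\begin{equation}
\tau(y;z)=\sum_{I\subset\{1,\dots,N\}}\ \prod_{n\in I}\frac{z+\kappa_n}{z-\kappa_n}\,e^{-2\kappa_n(y-y_n)}
\prod_{\substack{l,n\in I\\ l<n}}\Big(\frac{\kappa_l-\kappa_n}{\kappa_l+\kappa_n}\Big)^2,
\label{tau}
\end{equation}
and set $\tau_0(y)=\tau(y;\infty)$, $m(y,z)=\tau(y;z)/\tau_0(y)$ and $U_N=-2\pa_y^2\log\tau_0$. The value $N=0$ is allowed.

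We use the following classical facts \cite{ggkm,deift}. The $U_N$ are exactly the real, exponentially decaying, reflectionless potentials. The function $e^{zy}m(y,z)$ solves $f''-U_Nf=z^2f$. The operator $-\pa_y^2+U_N$ has the eigenvalues $-\kappa_n^2$, with real normalized eigenfunctions $\varphi_n$ which decay exactly like $e^{-\kappa_n|y|}$. Moreover,
\begin{equation}
U_N=-4\sum_n\kappa_n\varphi_n^2,\qquad
m(y,z)\,m(y,-z)=1+\sum_n\frac{2\kappa_n\varphi_n^2}{z^2-\kappa_n^2}.
\label{squares}
\end{equation}
The second identity is the partial fraction expansion of the diagonal of the resolvent. Finally, define
\begin{equation}
\alpha_j=a_j+\frac v2,\qquad \beta_j=b_j+va_j+\frac{v^2}4,\qquad
D(s)=1-\sum_{j\le d}\frac{c_j}{s-\alpha_j^2}.
\label{D}
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\sl The amplitudes of a bound state of velocity $v$ depend only on $y=x-vt$, and $U=U_N(y)$ with $N\le r$. The dark components satisfy $\alpha_j^2\ne\kappa_n^2$ for all $n$, and
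\begin{equation}
u_j^\pm=\rho_j^\pm\,m(y,\pm\alpha_j).
\label{dark}
\end{equation}
A bright component vanishes unless $\beta_j=\kappa_n^2>\alpha_j^2$ for some $n$, in which case
\begin{equation}
u_j^\pm=C_j^\pm\,e^{\mp\alpha_jy}\varphi_n(y)
\label{bright}
\end{equation}
with real constants $C_j^\pm$. The parameters obey
\begin{equation}
2\kappa_nD(\kappa_n^2)+\sum_{j>d,\ \beta_j=\kappa_n^2}C_j^+C_j^-=0,\qquad n=1,\dots,N,
\label{constraint}
\end{equation}
where $C_j^\pm=0$ for a vanishing component. Conversely, all such data, with arbitrary positions $y_n$, define a bound state.}

\medskip
The proof occupies sections \ref{dress}--\ref{comp}. The Galilean substitution $\Psi^\pm=e^{\mp(vy/2+v^2t/4)}\tilde\Psi^\pm(y,t)$ preserves (\ref{akns}) and replaces $(a_j,b_j)$ by $(\alpha_j,\beta_j)$. So we take $v=0$ in those sections. The amplitudes satisfy
\begin{equation}
\pm\pa_tu_j^\pm=\pa_x^2u_j^\pm\pm2a_j\pa_xu_j^\pm+(a_j^2-b_j-U)u_j^\pm.
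\label{amp}
\end{equation}
Interior parabolic estimates \cite{lieberman}, applied forward in time to $u^+$ and backward to $u^-$, show that all their derivatives are bounded on $\IR^2$. By interpolation the $x$-derivatives tend to zero as $|x|\to\infty$. After halving $\epsilon$, the bound (\ref{loc}) also holds for $\pa_xu_j^\pm$.

\section{Dressing transformations for localized solutions}
\label{dress}

Let $u^\pm$ be column vectors, $a=\diag(a_j)$ and $b=\diag(b_j)$. The equations (\ref{amp}) are the zero curvature condition for
\begin{equation}
\pa_x\Phi=A\Phi,\qquad \pa_t\Phi=B\Phi,
\label{lax}
\end{equation}
where
\begin{equation}
A=\begin{pmatrix}\lambda&(u^+)^T\\u^-&a\end{pmatrix},\qquad
B=\begin{pmatrix}\lambda^2+2c-u^+\!\cdot u^-&\big((\lambda+a)u^++u^+_x\big)^T\\ (\lambda+a)u^--u^-_x&b+u^-(u^+)^T\end{pmatrix}.
\end{equation}
For each $\lambda$ the solutions of (\ref{lax}) form a space $\cS$ of dimension $r+1$. The first component $\chi$ of any of them satisfies
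\begin{equation}
H\chi=0,\qquad H\equiv\pa_t-\pa_x^2+U.
\label{heat}
\end{equation}

\subsection{Vacuum modes}

The limits $A_\pm,B_\pm$ of the connections as $x\to\pm\infty$ satisfy $[A_\pm,B_\pm]=0$. The two pairs are conjugate by $\Gamma=\diag(1,\gamma_1,\dots,\gamma_r)$, with $A_-=\Gamma^{-1}A_+\Gamma$. A joint eigenvalue $(k,w)$ of $(A_+,B_+)$ will be called a {\sl mode}. There are $r-d$ {\sl bright modes} $(a_j,b_j)$, whose eigenvectors are coordinate vectors. There are also $d+1$ {\sl main modes} $(z,z^2)$, given by
\begin{equation}
\lambda=R(z)\equiv z-\sum_{j\le d}\frac{c_j}{z-a_j},\qquad
e(z)=\Big(1,\frac{\rho_1^-}{z-a_1},\dots,\frac{\rho_d^-}{z-a_d},0,\dots,0\Big)^T.
\end{equation}

Call $\lambda$ {\sl generic} if $\re z\ne\re k$ and $\re z^2\ne\re w$ for every main mode $(z,z^2)$ and every other mode $(k,w)$, counted with multiplicity. The generic values form an open dense set. To see this it suffices to check that $z-k$ and $z^2-w$ are non-constant functions of $\lambda$. For a bright mode this is clear. For two main modes $z,z'$, continue analytically until $z$ is the branch $z\sim\lambda$ at infinity. Then $z'$ is a different branch and stays bounded, so neither $z-z'$ nor $z^2-z'^2$ is constant.

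A real $\sigma$ is {\sl admissible} if $\sigma\neq\re k$ for all modes. For admissible $\sigma$, let $F(\sigma)$ and $G(\sigma)$ be the subspaces of $\cS$ formed by the solutions which are $O(e^{\sigma x})$ as $x\to+\infty$ and as $x\to-\infty$, respectively. These conditions do not depend on $t$, because $B$ is bounded.

By appendix \ref{app1}, for $x\ge\ell(t)$ every solution has the form
\begin{equation}
\Phi=\Theta(x,t)\,e^{xA_+}\zeta(t),\qquad \Theta=1+O\big(e^{-\epsilon(x-\ell(t))/2}\big),
\label{conj}
\end{equation}
with $\Theta^{\pm1}$ bounded uniformly in $x$ and $t$. Thus $\Phi\in F(\sigma)$ exactly when $\zeta$ contains only modes with $\re k<\sigma$. Since $A$ is bounded and $\ell(t)=o(|t|)$, transport from $x=\ell(t)$ to $x=0$ gives
\begin{equation}
\Phi(0,t)=M(t)\zeta(t),\qquad \|M(t)^{\pm1}\|\le e^{o(|t|)}.
\label{temp}
\end{equation}

Take admissible $\sigma_1<\sigma_2$ with $\sigma_2-\sigma_1<\epsilon/2$, and let $\Pi$ be the spectral projector of $A_+$ for the strip $\sigma_1<\re k<\sigma_2$. For $\Phi\in F(\sigma_2)$, eq. (\ref{conj}) gives $\Pi\zeta(t)=\lim_{x\to+\infty}e^{-xA_+}\Pi\Phi(x,t)$. At fixed $t$, Duhamel's formula gives $\Phi(x,t)-e^{tB_+}\Phi(x,0)=O(e^{(\sigma_2-\epsilon)x})$. Therefore
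\begin{equation}
\Pi\zeta(t)=e^{tB_+}\Pi\zeta(0),\qquad\Phi\in F(\sigma_2).
\label{evol}
\end{equation}
The corresponding statements hold at $-\infty$.

\subsection{Absence of reflection}

Fix a generic $\lambda$. Order the modes $(k_i,w_i)$, $i=0,\dots,r$, by increasing $\re k_i$, and call their eigenvectors $e_i$. Let $\Phi_i$ be the solution with $\zeta(0)=e_i$. By (\ref{evol}), its $\zeta(t)$ equals $e^{w_it}e_i$ plus modes with smaller $\re k$. Hence (\ref{temp}) implies
\[
|\Phi_0\wedge\dots\wedge\Phi_i|(0,t)=\exp\big[t\re(w_0+\dots+w_i)+o(|t|)\big].
\]
According to appendix \ref{app2}, we can add to each $\Phi_i$ a combination of its predecessors so that, for every real $E$, the space
\[
\cS(E)=\{\Phi\in\cS:\ |\Phi(0,t)|\le e^{Et+o(|t|)}\ \mbox{as }t\to\pm\infty\}
\]
is spanned by the $\Phi_i$ with $\re w_i=E$. The space $F(\sigma)$ is still spanned by those with $\re k_i<\sigma$.

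The definition of $\cS(E)$ does not refer to either end of the line, and we may repeat the construction from $-\infty$. For a main mode $\cS(\re z^2)$ is one-dimensional, so the two constructions give the same solution up to a factor. We obtain a unique $\Phi(z)=\Phi(x,t;z)$ in $\cS(\re z^2)$ such that
\begin{equation}
e^{-zx-z^2t}\,\Phi(x,t;z)\to
\begin{cases}e(z),&x\to+\infty,\\ T(z)\,\Gamma^{-1}e(z),&x\to-\infty.\end{cases}
\label{noref}
\end{equation}
Here $T(z)\ne0$ is independent of $t$, and the convergence is exponential at each fixed $t$. The bright basis vectors of the two constructions likewise span one and the same space, $\cS_{br}=\sum_{j>d}\cS(b_j)$.

\subsection{Rational dependence on the spectral parameter}

First we show that $F(\sigma)$ and $G(\sigma)$ are in general complementary. For generic $\lambda$, both are compatible with the decomposition $\cS=\bigoplus_z\IC\,\Phi(z)\oplus\cS_{br}$, and each $\Phi(z)$ lies in exactly one of them. So $F(\sigma)\cap G(\sigma)\subset\cS_{br}$. Its dimension $\nu(\lambda,I)$ depends on $\sigma$ only through the component $I$ of $\IR\setminus\{a_j:j>d\}$ which contains $\sigma$.

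Given any $\lambda_0\in\IC$, choose $\sigma\in I$ admissible on a small disc about $\lambda_0$. By appendix \ref{app1}, $F(\sigma)$ and $G(\sigma)$ have holomorphic bases there. The dimension of their intersection is therefore constant outside a discrete subset of the disc. These constants agree on overlapping discs, since they equal $\nu(\lambda,I)$ on a dense set. They vanish for large $|\lambda|$ by appendix \ref{app3}, so they vanish everywhere. The dimensions of $F(\sigma)$ and $G(\sigma)$ add up to $r+1$. Hence
\begin{equation}
\cS=F(\sigma)\oplus G(\sigma)
\label{split}
\end{equation}
on each such disc, outside a discrete subset.

Next, fix $z_0\notin\{a_1,\dots,a_d\}$. Choose $\sigma_1<\re z_0<\sigma_2$, admissible near $R(z_0)$, with $\sigma_2-\sigma_1<\epsilon/2$. Let $z$ be near $z_0$ with $R(z)$ generic. Then $\Phi(z)\in F(\sigma_2)\cap G(\sigma_1)$, and (\ref{temp})--(\ref{evol}) give
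\[
|e^{tB_+}\Pi\zeta(0)|\le e^{t\re z^2+o(|t|)},\qquad t\to\pm\infty.
\]
Every other mode violates this bound for one sign of $t$. So $\Pi\zeta(0)=e(z)$, the factor being fixed by (\ref{noref}). Consequently $\Phi(z)$ is the projection onto $G(\sigma_1)$, along $F(\sigma_1)$, of the solution with $\zeta(0)=e(z)$. That solution is holomorphic in $z$. By (\ref{split}) and Cramer's rule, the projection is meromorphic near $z_0$.

These local functions agree on dense sets, so they define a meromorphic function $\Phi(x,t;z)$ on $\IC\setminus\{a_1,\dots,a_d\}$. It satisfies (\ref{noref}) for all $z$ with generic $R(z)$, apart from a countable set which we discard.

By (\ref{large}), $\Phi(0,0;z)$ is bounded near $z=\infty$ and has at most simple poles at the $a_j$. It is therefore rational. The fundamental matrix of (\ref{lax}) is entire in $\lambda$, so away from the $a_j$ the poles of $\Phi(x,t;z)$ are among those of $\Phi(0,0;z)$, with no higher order. Again by (\ref{large}), the first component of $e^{-zx-z^2t}\Phi$ is bounded near each $a_j$ and tends to $1$ as $z\to\infty$. We conclude that
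\begin{equation}
\chi(x,t;z)=\frac{P(x,t,z)}{P_+(z)}\,e^{zx+z^2t},\qquad P=z^n+p_1(x,t)z^{n-1}+\dots+p_n(x,t),
\label{baker}
\end{equation}
for a fixed monic polynomial $P_+$ of some degree $n$. Uniqueness gives $\Phi(\bar z)=\overline{\Phi(z)}$, so both polynomials can be taken real.

Lagrange interpolation at $n$ points where (\ref{noref}) holds shows that the $p_i$ are smooth. At fixed $t$ it also shows that they are bounded together with all their $x$-derivatives, and that
\begin{equation}
P(x,t,z)\to P_\pm(z)\quad\mbox{exponentially as }x\to\pm\infty,
\label{Plim}
\end{equation}
where $P_-=TP_+$ is a monic polynomial independent of $t$.

\subsection{The dressing operator}

Put $K=\pa_x^n+p_1\pa_x^{n-1}+\dots+p_n$ and $H_0=\pa_t-\pa_x^2$. The operator $HK-KH_0$ contains no $\pa_t$. By (\ref{heat}) and (\ref{baker}) it annihilates every $e^{zx+z^2t}$. Hence
\begin{equation}
HK=KH_0,\qquad U=2\,\pa_xp_1.
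\label{inter}
\end{equation}
In particular $H_0$ preserves the kernel of $K$, where it acts as a first order linear system in $t$ of size $n$. So the real space
\begin{equation}
V_0=\{f:\ Kf=0,\ H_0f=0\}
\end{equation}
has dimension $n$. The Wronskian $\tau_{V_0}$ of a basis has no zeros, and $U=-2\pa_x^2\log|\tau_{V_0}|$.

We claim that $V_0$ consists of exponential polynomials. The fields $\tilde\Psi^\pm(x,t)=\Psi^\mp(-x,-t)$ form another bound state. Take (\ref{inter}) for it, reflect $(x,t)$ back, and pass to formal transposes. This gives an ordinary differential operator $J$ with $H_0J=JH$. Its leading coefficient is $\pm1$, and its coefficients obey the same bounds as those of $K$. Then $JK=\sum g_i\pa_x^i$ commutes with $H_0$, that is,
\[
2\pa_xg_{i-1}=\pa_tg_i-\pa_x^2g_i,\qquad g_{-1}=0.
\]
If $g_i$ is constant, then $g_{i-1}$ depends only on $t$ and $2\pa_xg_{i-2}=g_{i-1}'(t)$. Since $g_{i-2}$ is bounded in $x$, $g_{i-1}$ is constant too. So $JK=g(\pa_x)$ for a non-zero real polynomial $g$, and
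\begin{equation}
V_0\subset\cH\equiv\{f\ \mbox{real}:\ g(\pa_x)f=0,\ H_0f=0\},\qquad\dim\cH<\infty.
\end{equation}

\section{Tau functions and positivity}
\label{pos}

In this section we prove that $U$ is independent of $t$. Write $\cH=\bigoplus\cH_z$, where $\cH_z=\cH_{\bar z}$ is the real generalized eigenspace of $\pa_x$ for the pair $z,\bar z$. Let $\mathsf X$ and $\mathsf E$ be the operators which act on $\cH_z$ as $\re z$ and $\re z^2$. These two numbers determine the pair $z,\bar z$.

For a subspace $V\subset\cH$ with basis $f_1,\dots,f_l$, let $\tau_V$ be the Wronskian in $x$. It does not vanish identically on any line $t=\mbox{const}$, because the $f_i$ are analytic and independent there. If $\tau_V$ has no zeros, let $K_V=P_V(x,t,\pa_x)$ be the monic operator of order $l$ which annihilates $V$, and put $U_V=-2\pa_x^2\log|\tau_V|$. By the Darboux--Crum theorem \cite{matveev}, for any solution of $H_0f=0$ the function
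\begin{equation}
K_Vf=\mathrm{Wr}(f_1,\dots,f_l,f)/\tau_V
\label{crum}
\end{equation}
is annihilated by $H_0+U_V$. It vanishes identically only if $f\in V$. The strong maximum principle and analyticity give the following alternative:
\begin{equation}
\mbox{if $f$ is analytic and $K_Vf\ge0$ on $\IR^2$, then $K_Vf>0$ on $\IR^2$ or $f\in V$.}
\label{alt}
\end{equation}

\subsection{Regular and level spaces}

Let $\cO(V)$ be the closure, in the Grassmannian of $\cH$, of the set of space-time translates of $V$. We call $V$ {\sl regular} if $\tau_{V'}(0,0)\ne0$ for all $V'\in\cO(V)$. We call $V$ {\sl level} if $\mathsf EV\subset V$.

Suppose that $V$ is regular. By compactness, $U_V$, $\pa_x\log|\tau_V|$ and the coefficients of $P_V$ are bounded on $\IR^2$. Also, $|\tau_V(x,t)|$ is comparable with the norm of the translate of $\omega=f_1\wedge\dots\wedge f_l$ by $(x,t)$. Split $\omega$ into joint eigenvectors $\omega_{\xi,E}$ of the derivations induced by $\mathsf X$ and $\mathsf E$. On each eigenspace, a translation is $e^{\xi x+Et}$ times an operator which, together with its inverse, grows at most polynomially. Thus
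\begin{equation}
\log|\tau_V(x,t)|=\max_{\omega_{\xi,E}\ne0}(\xi x+Et)+O\big(\log(2+|x|+|t|)\big).
\label{trop}
\end{equation}
Only one value of $E$ occurs here exactly when $V$ is level. Only one value of $\xi$ occurs exactly when $\mathsf XV\subset V$.

The space $V_0$ has three properties that we will need.

First, {\sl $V_0$ is regular}. Let translates of $V_0$ converge to $V'$. Their normalized Wronskians converge to $\tau_{V'}$ locally uniformly, with all derivatives. Choose $x_0$ with $\tau_{V'}(x_0,0)\neq0$. The logarithms of these Wronskians and their first $x$-derivatives are bounded at $(x_0,0)$. Their second $x$-derivatives are bounded everywhere by $\frac12\sup|U|$. So the logarithms are bounded at the origin, and $\tau_{V'}(0,0)\ne0$.

Second, {\sl the leading parts of $V_0$ span translation invariant spaces}. The leading part of $f\neq0$ at $+\infty$ is its non-zero component with the largest eigenvalue $\xi$ of $\mathsf X$. At $-\infty$ we take the smallest eigenvalue. If $f\in V_0$, then (\ref{Plim}) gives $P_+(\pa_x)f=O(e^{(\xi-\delta)x})$ as $x\to+\infty$, for some $\delta>0$. So $P_+(\pa_x)$ annihilates the leading part. By elimination, $V_0$ has a basis with independent leading parts. Counting dimensions, the leading parts at $\pm\infty$ span
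\begin{equation}
\cK_\pm=\{f\ \mbox{real}:\ P_\pm(\pa_x)f=0,\ H_0f=0\}.
\label{lead}
\end{equation}

Third, {\sl $V_0$ is level}. The Wronskian of the invariant space $\cK_+$ is a multiple of $e^{kx+wt}$, with real $k$ and $w$. We normalize $\tau_{V_0}$ to be asymptotic to $e^{kx+wt}$ as $x\to+\infty$. Then
\[
\log\tau_{V_0}(x,t)=kx+wt-\frac12\int_x^\infty(x'-x)\,U(x',t)\,dx'.
\]
At $x=\ell(t)$ the integral is bounded by (\ref{loc}). Since $\pa_x\log\tau_{V_0}$ is bounded, $\log\tau_{V_0}(0,t)=wt+o(|t|)$ for both signs of $t$. So only $E=w$ occurs in (\ref{trop}).

\subsection{Removing real exponents}
\label{remove}

Let $V\subset\cH$ be regular and level, and suppose that $P_{V'}(0,0,z)$ has a real root for some $V'\in\cO(V)$. By compactness there is a largest such root $\kappa$, attained at some $V_*\in\cO(V)$. Put $f_\kappa=e^{\kappa x+\kappa^2t}$. The polynomials are monic, so
\[
K_{V'}f_\kappa=P_{V'}(x,t,\kappa)\,f_\kappa\ge0\qquad\mbox{for all }V'\in\cO(V).
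\]
Applying (\ref{alt}) to $V_*$ gives $f_\kappa\in V_*\subset\cH$. Define
\[
\hat V=(\pa_x-\kappa)V\subset\hat\cH=(\pa_x-\kappa)\cH,\qquad W=V+\IR f_\kappa.
\]
Then $\dim\hat\cH=\dim\cH-1$, the space $\hat V$ is level, and $\tau_W=f_\kappa\tau_{\hat V}$ for suitable bases.

The space $\hat V$ is also regular. Indeed, $\pa_x-\kappa$ maps $\cO(W)$ onto $\cO(\hat V)$, so it suffices to show that $W$ is regular. This is clear if $f_\kappa\in V$. Otherwise $\phi=K_Vf_\kappa$ is positive by (\ref{alt}), and $\tau_W=\phi\,\tau_V$ has a fixed sign. Any $W'\in\cO(W)$ contains some $V'\in\cO(V)$, and $\tau_{W'}$ does not change sign. By (\ref{crum}), $\tau_{W'}/\tau_{V'}=K_{V'}f$ for some $f\in W'\setminus V'$. By (\ref{alt}) this function has no zeros, as required.

We repeat this step, starting from $V_0$, for as long as a real root exists. The dimension of the ambient space drops each time. So we get a finite chain of regular level spaces
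\begin{equation}
V_0,\ V_1,\ \dots,\ V_s=h(\pa_x)V_0,
\label{chain}
\end{equation}
where the polynomial $h$ has only real roots, and no $P_{V'}(0,0,z)$ with $V'\in\cO(V_s)$ has a real root. For the zero space we put $\tau=P=1$.

\subsection{The chain ends at the vacuum}

The function $P_{V_s}(x,t,0)=K_{V_s}1$ is bounded above and below by positive constants. Its logarithm $\vartheta$ is therefore bounded, and
\begin{equation}
-2\pa_x^2\log|\tau_{V_s}|=U_{V_s}=\vartheta_{xx}+\vartheta_x^2-\vartheta_t\ \ge\ \vartheta_{xx}-\vartheta_t.
\label{ineq}
\end{equation}
Take a smooth $\eta\ge0$ with compact support and $\eta(0)=1$. Multiply (\ref{ineq}) by $L^{-2}\eta(x/L)$, integrate over $x\in\IR$ and $0\le t\le L^2$, and integrate by parts. The right hand side is $O(1/L)$. By (\ref{trop}), the left hand side is $-2(\xi_{max}-\xi_{min})+O(L^{-1}\log L)$, where $\xi_{max}$ and $\xi_{min}$ are the extreme values of $\xi$ for $V_s$. Letting $L\to\infty$ gives $\xi_{max}=\xi_{min}$. So $V_s$ is invariant under both $\mathsf X$ and $\mathsf E$, which means that
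\begin{equation}
V_s=\bigoplus_z\pi_zV_s,\qquad\pi_zV_s=h(\pa_x)\,\pi_zV_0,
\label{decomp}
\end{equation}
where $\pi_z$ is the projection onto $\cH_z$.

For real $z$ the summand is zero. Otherwise it contains a non-zero polynomial times $e^{zx+z^2t}$. The normalized translates of this function tend to $e^{zx+z^2t}$ as the shift in $x$ tends to infinity. Then some $V'\in\cO(V_s)$ contains $e^{zx+z^2t}$, and $z$ is a real root of $P_{V'}$, which is excluded.

For non-real $z$ with $\re z\ge0$ we claim that $\pi_zV_0=\pi_z\cK_+$. The inclusion $\pi_z\cK_+\subset\pi_zV_0$ holds because $\pi_z$ of the leading part of $f$ is either $\pi_zf$ or zero. Conversely, let $0\ne f'\in\pi_zV_0$. By (\ref{decomp}), $h(\pa_x)f'\in V_s$, so $h(\pa_x)f'=h(\pa_x)f$ for some $f\in V_0$. Since $V_0$ is level, we can choose $f$ with $\mathsf Ef=(\re z^2)f$. Then $f-f'$ involves only real exponents $z'$, and they satisfy
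\[
z'^2=\re z^2=(\re z)^2-(\im z)^2<(\re z)^2.
\]
Hence $z'<\re z$. So $f'$ is the leading part of $f$ at $+\infty$, and $f'\in\cK_+$. For $\re z<0$ the same argument at $-\infty$ gives $\pi_zV_0=\pi_z\cK_-$.

Every summand of (\ref{decomp}) is thus translation invariant. Therefore $\tau_{V_s}$ is a single exponential and $U_{V_s}=0$.

\subsection{Restoring the real exponents}

We now show, by descending induction along (\ref{chain}), that
\begin{equation}
\tau_{V_i}(x,t)=e^{E_it}\,\tau_{V_i}(x,0)\quad\mbox{for some real }E_i.
\label{sep}
\end{equation}
This holds for $i=s$. In the notation of subsection \ref{remove}, assume it for $\hat V$. If $f_\kappa\in V$, then $\tau_V=f_\kappa\tau_{\hat V}$ and we are done. Otherwise $U_{\hat V}=U_V-2\pa_x^2\log\phi$, and a direct calculation shows that
\[
\psi=\frac1\phi=\frac{\tau_V}{f_\kappa\tau_{\hat V}}>0\qquad\mbox{solves}\qquad-\psi_t=\psi_{xx}-U_{\hat V}(x)\,\psi.
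\]
The potential is bounded and independent of $t$. By the induction hypothesis, the time translates of $\psi$ span a finite-dimensional space of solutions. Its non-negative elements form a closed pointed cone, so $\psi$ is a finite sum of elements of extreme rays.

We follow \cite{kt}. The parabolic Harnack inequality \cite{lieberman}, with time reversed, gives $\psi'(x,t+t_0)\le C(t_0)\,\psi'(x,t)$ for every $t_0>0$ and every $\psi'$ in the cone. The constant does not depend on $(x,t)$, because the potential is bounded. If $\psi'$ lies on an extreme ray, its time translates must therefore be multiples of $\psi'$. So $\psi'=e^{Et}\psi'(x,0)$ with real $E$.

Thus $\psi$ is a finite sum of positive terms of this form. Since $V$ and $\hat V$ are regular and level, (\ref{trop}) shows that $\log\psi(0,t)$ has the same slope as $t\to+\infty$ and as $t\to-\infty$. All the terms therefore have the same $E$, which proves (\ref{sep}) for $V$.

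Taking $i=0$, we conclude that $U$ does not depend on $t$.

\section{Dark and bright components}
\label{comp}

We can now complete the proof of Theorem 1. Eq. (\ref{inter}) reads
\[
2\pa_xp_{i+1}=\pa_tp_i-\pa_x^2p_i+Up_i,\qquad p_0=1.
\]
Both $U$ and the limits (\ref{Plim}) are independent of $t$, so by induction all the $p_i$ are as well. Then $e^{zx}P/P_+$ solves $f''-Uf=z^2f$. For imaginary $z$, with finitely many exceptions, it is asymptotic to a multiple of $e^{zx}$ at both ends. The real, exponentially decaying potential $U$ is thus reflectionless, and $U=U_N$ for some $N$.

Next we show that the amplitudes are stationary. Removing the $N$ eigenvalues by Crum transformations \cite{deift,matveev} gives an operator $J_N$ of order $N$ with bounded coefficients. Its kernel is spanned by the $\varphi_n$, and $J_N(\pa_x^2-U)=\pa_x^2J_N$. The function $g=e^{-a_jx-b_jt}J_N\Psi_j^+$ is bounded on $\IR^2$ and solves
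\[
g_t=g_{xx}+2a_jg_x+(a_j^2-b_j)g.
\]
Its Fourier transform is supported on the finite set of real $(k,\omega)$ with $k^2=a_j^2-b_j$ and $\omega=2a_jk$. Being bounded, $g$ is a trigonometric polynomial. For a dark component $b_j=a_j^2$, so $g$ is constant. For a bright component $g\to0$ as $x\to\infty$, so $g=0$.

In both cases $J_N(\pa_t-b_j)\Psi_j^+=0$. Since $(\pa_t-b_j)\Psi_j^+$ also solves (\ref{heat}), there are constants $\mu_n$ such that
\[
\pa_t\big(e^{-b_jt}\Psi_j^+\big)=\sum_n\mu_n\,e^{(\kappa_n^2-b_j)t}\varphi_n(x).
\]
But $e^{-b_jt}\Psi_j^+$ is bounded in $t\in\IR$ at each $x$, so every $\mu_n$ vanishes. Hence $\Psi_j^+=e^{b_jt}f(x)$ with $f''-Uf=b_jf$. The reflected bound state gives the same conclusion for $\Psi_j^-$.

Consider a dark component with $a_j\ne0$. By (\ref{bc}), $f$ decays at one end and grows at the other. The solution which decays at a given end is unique up to a factor. So $a_j^2\ne\kappa_n^2$ for all $n$, and $f=\rho_j^+e^{a_jx}m(x,a_j)$. If $a_j=0$, the same formula follows from the uniqueness of the bounded solution at zero energy. For $\Psi_j^-$ we replace $a_j$ by $-a_j$. This proves (\ref{dark}).

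For a bright component we found $J_Nf=0$. So either $f=0$, or $f$ is a multiple of $\varphi_n$ with $\kappa_n^2=b_j$. In the second case the amplitude tends to zero at both ends exactly when $|a_j|<\kappa_n$. This proves (\ref{bright}).

It remains to impose the definition of $U$ in (\ref{akns}). By (\ref{squares}) it becomes
\[
\sum_n\Big[2\kappa_nD(\kappa_n^2)+\sum_{j>d,\ b_j=\kappa_n^2}C_j^+C_j^-\Big]\varphi_n^2=0.
\]
The $\varphi_n^2$ have different decay rates, so this is equivalent to (\ref{constraint}). The same computation proves the converse statement, since the functions (\ref{dark})--(\ref{bright}) solve the linear equations and approach their limits exponentially.

Finally, (\ref{constraint}) shows that each $\kappa_n^2$ is either one of the at most $d$ zeros of $D$, or one of the $r-d$ numbers $\beta_j$, $j>d$. Therefore $N\le r$, and Theorem 1 is proved.

\section{Dark soliton bound states}
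\label{count}

\subsection{AKNS$_r$: free field and mixed boundary conditions}

Let $d=r$. By Theorem 1, a bound state of velocity $v$ amounts to a set of positive zeros $\kappa_n^2$ of $D$, together with one position for each zero.

{\sl Every such background has $r$-soliton bound states for all large $|v|$.} Indeed, the poles $\alpha_j^2$ tend to $+\infty$ with $|v|$, and so do their distances $|a_i-a_j|\,|a_i+a_j+v|$. On the interval $|s-\alpha_j^2|\le2|c_j|$ we then have
\[
(s-\alpha_j^2)D(s)=(s-\alpha_j^2)(1+o(1))-c_j.
\]
This function changes sign on the interval and does not vanish at its centre. So $D$ has $r$ distinct positive zeros.

If all $c_j>0$, the same holds for every $v$ other than the values $-(a_i+a_j)$, $i\ne j$. In that case $D$ has one zero between any two consecutive poles and one beyond the last pole. As an example with $r=3$ and $v=0$, take
\[
(a_1,a_2,a_3)=(0,2,4),\qquad(c_1,c_2,c_3)=\Big(\frac{225}{64},\frac{105}{16},\frac{315}{64}\Big).
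\]
Then $D(s)=\frac{(s-1)(s-9)(s-25)}{s(s-4)(s-16)}$, which gives a bound triple with $\kappa=(1,3,5)$.

The value $N=r$ is also reached for $d<r$, provided that the bright frequencies are suitably chosen. Take $|v|$ large, so that $D$ has $d$ positive zeros. Take distinct $\beta_j>\alpha_j^2$, $j>d$, away from the zeros and poles of $D$, and use them as the remaining $\kappa_n^2$. Then solve (\ref{constraint}) for $C_j^+C_j^-$.

\subsection{AKNS$_r$: constant boundary conditions}

Let all $a_j=b_j=0$, with $c\ne0$ and a common factor $\gamma$. After the linear change of section \ref{model} we have $d=1$, and $\beta_j=\alpha_j^2=v^2/4$ for the bright components. By Theorem 1 these components vanish. So, for any $r$, {\sl a bound state on a constant background contains at most one soliton}, with $\kappa^2=c+v^2/4$.

This corrects a point in subsection 5.3 of the first paper in \cite{abs}, where a bound pair is inferred from the constant background dispersion relation. The equal velocity equation used there,
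\[
\frac{(|y|-1)^2}{(|y|+1)\sqrt{|y|}}=\mbox{const},
\]
is invariant under $|y|\to1/|y|$. Its two roots are reciprocal and give opposite wave numbers, so they describe the same soliton. Bound pairs do exist in AKNS$_2$ when $a_1\ne a_2$, as shown above.

\subsection{The $r$-CNLS reduction}

Consider the system
\begin{equation}
i\pa_t\psi_j+\pa_x^2\psi_j+2\sum_{l=1}^r\sigma_l\big(|\psi_l|^2-|\rho_l|^2\big)\psi_j=0,
\label{cnls}
\end{equation}
with all $\rho_l\neq0$, $p$ focusing signs $\sigma_l=1$ and $q$ defocusing signs $\sigma_l=-1$. The $N$-dark solitons of \cite{ohta,ling} with a common velocity $v$ can be written as
\[
\psi_j=\rho_j\,e^{i(k_jx-k_j^2t)}\,m\big(x-vt,\,i(k_j-v/2)\big).
\]
By (\ref{squares}), these functions solve (\ref{cnls}) exactly when every $s=\kappa_n^2$ is a zero of
\begin{equation}
\Delta(s)=\sum_j\frac{c_j}{s+d_j}-1,\qquad c_j=-\sigma_j|\rho_j|^2,\quad d_j=(k_j-v/2)^2.
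\label{Delta}
\end{equation}
This is the constraint found in \cite{ohta,ling}. Its degree gives $N\le r$, but the sharp bound depends on the signs.

\medskip\noindent{\bf Theorem 2.} {\sl The largest $N$ in this family, over all backgrounds and velocities, is $\min(2q,2p+1)$.}

\medskip
To prove it, merge the terms of (\ref{Delta}) with equal $d_j$ and drop those which cancel. This leaves $0\le d_1<\dots<d_l$, with at most $q$ positive and $p$ negative weights, and $\Delta$ has $l$ zeros in $\IC$. If $c_j$ and $c_{j+1}$ have the same sign, there is a zero in $(-d_{j+1},-d_j)$. If $c_l<0$, there is a zero below $-d_l$. So the number of positive zeros is at most the number of sign changes in $(c_1,\dots,c_l,-1)$. Each change involves one positive and one negative entry. Each entry takes part in at most two changes, and the last entry in at most one. This gives the upper bound.

Conversely, let $N=\min(2q,2p+1)$. Choose $0\le d_1<\dots<d_N$ and distinct $\kappa_n>0$, and define $c_1,\dots,c_N$ by
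\[
\Delta(s)=-\prod_{n=1}^N(s-\kappa_n^2)\Big/\prod_{j=1}^N(s+d_j).
\]
The residue $c_j$ has the sign $(-1)^{N-j}$. So we need $\lceil N/2\rceil\le q$ defocusing and $\lfloor N/2\rfloor\le p$ focusing components, which are available. We give the remaining components small amplitudes, and the $N$ simple positive zeros persist. This proves Theorem 2.

The cases $p=q=1$ and $p=0$ recover the results of \cite{ohta} and \cite{ling}. Bound triples first appear for $(p,q)=(1,2)$. One example is $v=0$, $k=(0,1,2)$ and $(c_1,c_2,c_3)=(9,-\frac{100}3,\frac{130}3)$, for which $\kappa=(1,2,3)$.

\section{Discussion}
\label{disc}

We have shown that a real solution of the AKNS$_r$ system which stays localized in the sense of (\ref{loc}) is one of the travelling waves (\ref{dark})--(\ref{constraint}). For $r=2$, the absence of bound triples is therefore a property of the equations and does not depend on a choice of tau functions. For general $r$ the sharp bound is $r$.

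The width $o(|t|)$ cannot be replaced by $\delta|t|$, however small $\delta>0$ is. Take $r=1$, $a_1=0$ and $c=-1$. The usual $N$-dark solitons then have wave numbers $z_n-1/z_n$ and velocities $-(z_n+1/z_n)$, with distinct $z_n>1$. Their interaction coefficients $(z_l-z_n)^2/(z_lz_n-1)^2$ are positive, so these solutions are regular with bounded amplitudes. Choosing the $z_n$ close together puts any number of solitons inside such a window.

Theorem 1 concerns the real form of (\ref{akns}). Its conclusion of stationarity fails for the CNLS reduction, since the focusing scalar equation already has time periodic bound states. Accordingly, Theorem 2 is a statement about the known dark soliton family only. We have not treated algebraically decaying tails, nor groups of components with equal slopes whose total weight vanishes or whose factors $\gamma_j$ differ.

\appendix

\section{Conjugation to the vacuum connection}
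\label{app1}

We recall the proof of the conjugation lemma \cite{mz}, in order to check its uniformity in $t$. Fix $\lambda_0$. Eq. (\ref{conj}) requires $\Theta=1+Z$ with
\[
\pa_xZ-[A_+,Z]=(A-A_+)(1+Z).
\]
Choose $\epsilon'\in(\epsilon/2,\epsilon)$ such that no eigenvalue of $\operatorname{ad}A_+(\lambda_0)$ has real part $-\epsilon'$. On the half line $x\ge x_0$ use the norm $\sup e^{\epsilon'(x-x_0)}|Z|$. Integrate the spectral part with real part below $-\epsilon'$ from $x_0$, and the rest from $+\infty$. This gives a bounded right inverse of $\pa_x-\operatorname{ad}A_+$. It is holomorphic near $\lambda_0$, and its norm does not depend on $x_0$.

Take $x_0=\ell(t)+L$ with a large constant $L$. By (\ref{loc}), $A-A_+$ is small in this norm, uniformly in $t$. The Neumann series gives a solution of norm at most $1/2$, holomorphic in $\lambda$. The differential equation extends $\Theta$ to $[\ell(t),x_0]$, with uniform bounds on $\Theta^{\pm1}$. Applying $\Theta e^{xA_+}$ at $t=0$ to a holomorphic basis of the spectral subspace $\re k<\sigma$ gives a holomorphic basis of $F(\sigma)$. The argument at $-\infty$ is the same.

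\section{Solutions with a given growth rate in time}
\label{app2}

Let $\Phi_0,\dots,\Phi_r$ be a basis of solutions of $\dot\Phi=B(t)\Phi$, with $B$ bounded on $\IR$. Suppose that
\[
|\Phi_0\wedge\dots\wedge\Phi_i|=e^{(E_0+\dots+E_i)t+o(|t|)},\qquad t\to\pm\infty.
\]
By the Gram--Schmidt process, the fundamental matrix is $O\Sigma$, with $O$ unitary and $\Sigma$ upper triangular with positive diagonal. Then $\Sigma_{ii}=e^{E_it+o(|t|)}$. The coordinates $f=O^\dagger\Phi$ satisfy $\dot f=\mathcal Bf$, where $\mathcal B=\dot\Sigma\Sigma^{-1}$ is upper triangular with real diagonal. It is bounded, because $\mathcal B+\mathcal B^\dagger=O^\dagger(B+B^\dagger)O$.

Fix $i$. Put $f_l=0$ for $l>i$ and $f_i=\Sigma_{ii}$. For $l=i-1,\dots,0$ put
\[
f_l(t)=\Sigma_{ll}(t)\int_{t_l}^t\Sigma_{ll}^{-1}\sum_{j>l}\mathcal B_{lj}f_j\,dt',
\]
where $t_l=-\infty$, $0$ or $+\infty$ according as $E_l<E_i$, $E_l=E_i$ or $E_l>E_i$. By induction the integrals converge, and $|f_l|\le C_\delta e^{E_it+\delta|t|}$ for every $\delta>0$. So $\Phi_i$, corrected by its predecessors, lies in $\cS(E_i)$.

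Conversely, let $0\ne\Phi\in\cS(E)$, and let $i$ be the largest index in its expansion. Its $i$-th coordinate is a non-zero multiple of $\Sigma_{ii}$. The two signs of $t$ then force $E_i=E$. Subtracting a multiple of the corrected $\Phi_i$ and repeating, we find that $\cS(E)$ is spanned by the corrected $\Phi_i$ with $E_i=E$.

\section{Large values of the spectral parameter}
\label{app3}

Fix $t$, and let $\mathbf 1_0,\dots,\mathbf 1_r$ be the coordinate vectors. We show that for large $|\lambda|$ one has $F(\sigma)\cap G(\sigma)=0$ for all admissible $\sigma$. We also show that, for large generic $\lambda=R(z)$ and uniformly in $x$,
\begin{equation}
e^{-zx-z^2t}\Phi(z)=
\begin{cases}
\mathbf 1_0+O(1/\lambda),&z\to\infty,\\[2pt]
\dfrac{\rho_j^-}{z-a_j}\,\big(\mathbf 1_j+O(1/\lambda)\big),&z\to a_j,\ j\le d.
\end{cases}
\label{large}
\end{equation}

Write $A=\lambda\mathcal E+\diag(0,a)+\mathcal W(x)$ with $\mathcal E=\diag(1,0,\dots,0)$. Put
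\[
Y(x)=\begin{pmatrix}0&-(u^+)^T\\u^-&0\end{pmatrix},\qquad\mbox{so that}\quad[\mathcal E,Y]=-\mathcal W.
\]
The main modes are $z=\lambda+O(1/\lambda)$ and $z=a_j-c_j/\lambda+O(\lambda^{-2})$. Hence the diagonal matrix of eigenvalues is $\Lambda=\lambda\mathcal E+\diag(0,a)+O(1/\lambda)$. By the formula for $e(z)$, the eigenvector matrices of $A_\pm$ with unit diagonal are
\[
Q_\pm=1+Y_\pm/\lambda+Z_\pm,\qquad Z_\pm=O(1/\lambda),\qquad[\mathcal E,Z_\pm]=O(\lambda^{-2}),
\]
where $Y_\pm$ are the limits of $Y$. Let $\eta(x)$ be smooth, equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$. Set
\[
Q=1+Y/\lambda+\eta Z_++(1-\eta)Z_-,\qquad\mathcal R=AQ-Q\Lambda-Q_x.
\]
For $|x|\le1$ we have $\mathcal R=\lambda[\mathcal E,Q]+\mathcal W+O(1/\lambda)=O(1/\lambda)$. For $\pm x\ge1$,
\[
\mathcal R=(\mathcal W-\mathcal W_\pm)Q+\frac1\lambda\big[A_\pm(Y-Y_\pm)-(Y-Y_\pm)\Lambda-Y_x\big]=O(e^{-\epsilon|x|}/\lambda),
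\]
since the terms of order $\lambda^0$ cancel. Thus $\Xi=Q^{-1}\Phi$ solves $\Xi_x=(\Lambda+\mathcal N)\Xi$, where $\mathcal N=Q^{-1}\mathcal R$ satisfies $\|\mathcal N\|_{L^1}=O(1/\lambda)$.

Suppose that $e^{-\sigma x}\Xi$ is bounded. Apply variation of constants to each component, integrating from $+\infty$ if $\re k>\sigma$ and from $-\infty$ if $\re k<\sigma$. There are no boundary terms, and the weighted kernels have modulus at most one. For admissible $\sigma$ this gives $\sup|e^{-\sigma x}\Xi|\le O(1/\lambda)\sup|e^{-\sigma x}\Xi|$, so $\Xi=0$.

Now take $\Phi=\Phi(z)$ and $\sigma=\re z$. The bounded function $f=e^{-zx-z^2t}\Xi$ tends to $\mu\mathbf 1_i$ as $x\to+\infty$. Here $(\mu,i)=(1,0)$ on the branch $z\to\infty$, and $(\mu,i)=(\rho_j^-/(z-a_j),j)$ on the branch $z\to a_j$. Integrate the $i$-th component from $+\infty$ and the others as before. This gives $\sup|f-\mu\mathbf 1_i|\le O(1/\lambda)\sup|f|$. Since $Q=1+O(1/\lambda)$, eq. (\ref{large}) follows.

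\end{document}
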